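\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\DD}{\mathbb D}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}\ }

\title{Knowing When We Can Agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study consensus among agents who read each other's information along communication graphs chosen by a message adversary. We settle whether solvability can be decided for adversaries given by finite automata, and how long consensus can take against adversaries without memory. For the latter question, our starting point is \emph{common distributed knowledge}, which expresses before a round what will be common knowledge after it. Against an oblivious adversary, consensus among $n$ agents is either impossible or achievable in $2^n-n-1$ rounds, and for every $n\geq 7$ some adversary requires exactly this number. One round of memory makes solvability undecidable. For $\omega$-regular adversaries, solvability is decidable for two agents and $\Sigma^1_2$-complete for every fixed $n\geq 3$. Under one such adversary three agents can reach consensus, but not by any computable protocol.
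\end{abstract}

\section{Introduction}

Several agents each hold one bit. In every round some of them get to read everything that some others know, and an adversary chooses who reads whom. Can the agents agree on one of their bits, and how long must they wait? This is consensus under a \emph{message adversary} \cite{SW,AG}, a standard model of networks with unreliable links. The Two Generals problem is its smallest instance.

\medskip

For \emph{oblivious} adversaries, which pick each round's communication graph from a fixed set, solvability is decidable \cite{CGP}. The waiting time can be exponential, but the known upper and lower bounds do not match \cite{Paz}. For \emph{arbitrary} adversaries there is a topological characterization of solvability \cite{NSW}. It asks for a partition of an uncountable space of runs into open sets, and it comes with no procedure for finding one.

\medskip

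Between these extremes lie the adversaries that one would write in a specification. Think of three drones sharing a radio channel. Their designer may assume that no link stays down for ten rounds in a row, or that some drone is heard by both others infinitely often. Such assumptions are described by finite automata. Is there an algorithm that takes the automaton and says whether consensus is possible? To our knowledge this question has been open for three or more agents. We answer it, and we also close the gap in the oblivious case. Table \ref{results} collects the results.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Adversary} & \textbf{Agents} & \textbf{Solvability} & \textbf{Rounds needed, if solvable}\\
\midrule
oblivious & any $n$ & decidable \cite{CGP} & at most $2^n-n-1$; exact for $n\geq7$\\
one-round memory & any $n$ & $\Sigma^0_1$-complete & no computable bound\\
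safety automaton & fixed $n\geq3$ & $\Sigma^0_1$-complete & no computable bound\\
B\"uchi automaton & fixed $n\geq3$ & $\Sigma^1_2$-complete & \\
B\"uchi automaton & $n=2$ & decidable & \\
\bottomrule
\end{tabular}
\caption{Consensus under finitely described adversaries.}\label{results}
\end{table}

The idea behind the oblivious bound comes from Baltag and Smets \cite{BS}. They model communication by \emph{reading maps}, and observe that common knowledge after a reading amounts to common \emph{distributed} knowledge, in a suitable family of groups, before it. We run this reduction backwards through an entire execution. Against an oblivious adversary the family can only shrink, and counting the groups it can lose gives the exact waiting time. Against an adversary with memory, we remove one agent from the common knowledge relation, after using it to send private signals to the other two.

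\medskip

Section \ref{prelim} fixes the model. Section \ref{oblivious} treats oblivious adversaries, Section \ref{memory} adds memory, and Section \ref{regular} adds promises about the infinite future. Section \ref{comparison} discusses earlier work. All proofs are given in the appendices.

\section{Preliminaries}\label{prelim}

Let $A$ be a set of $n\geq2$ \emph{agents}. A \emph{group} is a non-empty subset of $A$. A \emph{reading map} (or communication graph) is a function $\alpha:A\to\mathcal P(A)$ with $a\in\alpha(a)$ for all $a$. We say that $a$ \emph{reads} the agents in $\alpha(a)$, and put $\alpha(B):=\bigcup_{b\in B}\alpha(b)$. When describing a map we leave out self-readings.

An \emph{adversary} is a set $L$ of infinite sequences of reading maps. A \emph{run} consists of an input assignment $\iota\in\{0,1\}^A$ and a sequence $\alpha_1\alpha_2\cdots$. It is \emph{admissible} if the sequence is in $L$. A \emph{history} of length $t$ is a tuple $(\iota,\alpha_1,\ldots,\alpha_t)$, and is admissible if it begins an admissible run. The \emph{view} of $a$ at time $0$ is $(a,\iota(a))$. At time $t+1$ it consists of the name $a$ and the time-$t$ views of the agents in $\alpha_{t+1}(a)$.

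\head{Consensus.} A \emph{protocol} is any function from views to $\{0,1,\mathit{wait}\}$. An agent \emph{decides} the first value other than $\mathit{wait}$ that it obtains. Note that whoever reads an agent can tell whether and what that agent has decided. A protocol \emph{solves consensus under $L$} if in every admissible run all agents decide, they decide the same value, and this value is somebody's input. The \emph{decision time} $T(L)$ is the least $t$ for which some such protocol always decides by time $t$, or $\infty$ if there is no such $t$.

Two consequences will be used often. If an agent has the same views throughout two admissible runs, these runs have the same decision. And an agent who decides before reading anybody decides her own input, since all inputs might equal hers.

\head{Classes of adversaries.} An adversary is \emph{oblivious} if it is $D^\omega$ for a set $D$ of maps. It has \emph{one-round memory} if it is given by a list of allowed first maps and a list of allowed consecutive pairs. It is \emph{$\omega$-regular} if it is given by a B\"uchi automaton. It is a \emph{safety} adversary if all states of that automaton are accepting. Safety adversaries are exactly the $\omega$-regular ones that are closed under limits, and they include the first two classes.

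\head{Knowledge.} For admissible histories of equal length, write $h\sim_B h'$ if each agent in $B$ has the same view in both. For maps, write $\alpha\sim_B\alpha'$ if $\alpha(b)=\alpha'(b)$ for all $b\in B$. The definition of views gives
\begin{equation}\label{update}
h\alpha\sim_B h'\alpha'\quad\text{iff}\quad \alpha\sim_B\alpha'\ \text{ and }\ h\sim_{\alpha(B)}h'.
\end{equation}
For a set $\cB$ of groups, the relation of \emph{common distributed knowledge} is the reflexive-transitive closure
\[
\sim^{\cB}\ :=\ \Big(\bigcup_{B\in\cB}\sim_B\Big)^*.
\]
Adding supersets to $\cB$ does not change it. So by a \emph{family} we mean a non-empty set of groups closed under supersets. The family $\cA$ of all groups gives ordinary common knowledge. The following facts are standard.

\begin{lem}\label{basic}
\emph{(i)} $T(L)>t$ iff $\sim^{\cA}$ relates some admissible history of length $t$ with all inputs $0$ to one with all inputs $1$. \emph{(ii)} Under a safety adversary, every protocol that solves consensus decides within a bounded time.
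\end{lem}

\begin{exam}\label{generals} (\emph{Two Generals}) Let $A=\{a,b\}$. Write $\to$ for the map in which only $b$ reads $a$, write $\leftarrow$ for its mirror image, and $\leftrightarrow$ for mutual reading. Under $\{\to,\leftarrow\}^\omega$ one round suffices, since both agents can adopt the input of the one who was read. Under $\{\to,\leftrightarrow,\leftarrow\}^\omega$ this fails, because $(\to)\sim_b(\leftrightarrow)\sim_a(\leftarrow)$. As is well known, every other protocol fails too.
\end{exam}

\section{How long must we wait: oblivious adversaries}\label{oblivious}

If the map $\alpha$ is publicly known, common distributed knowledge in $\cB$ after the round reduces to common distributed knowledge in $\{\alpha(B):B\in\cB\}$ before it \cite{BS}. We need a version for a map chosen from a set $D$. Define $\sim^{\cB}$ on $D$ in the same way as on histories, and put
\[
\cB^\alpha\ :=\ \{C\subseteq A:\ \beta(B)\subseteq C\text{ for some }B\in\cB\text{ and some }\beta\in D\text{ with }\beta\sim^{\cB}\alpha\}.
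\]

\begin{prop}[Reduction Law]\label{law}
Under $D^\omega$, we have $h\alpha\sim^{\cB}h'\alpha'$ iff $\alpha\sim^{\cB}\alpha'$ and $h\sim^{\cB^\alpha}h'$.
\end{prop}

\head{Leaders.} A \emph{leader} of a family is an agent who belongs to all its groups. A leader's input is commonly known in the family, so it can serve as the decision. A family is \emph{leaderless} iff it contains all the groups $A\setminus\{a\}$.

\begin{prop}\label{time}
$T(D^\omega)>t$ iff there are families $\cA=\cB_0,\cB_1,\ldots,\cB_t$ such that $\cB_t$ is leaderless and each $\cB_{i+1}$ equals $\cB_i^\alpha$ for some $\alpha\in D$. Consensus is unsolvable under $D^\omega$ iff $\cB^\alpha=\cB$ for some leaderless $\cB$ and some $\alpha\in D$.
\end{prop}

\begin{exam} (\emph{Two Generals, again}) For $D=\{\to,\leftrightarrow,\leftarrow\}$ all three maps are $\sim^{\cA}$-related. The map $\to$ fixes $\{a\}$ and the map $\leftarrow$ fixes $\{b\}$. Hence $\cA^\alpha=\cA$, and consensus is impossible. For $D=\{\to,\leftarrow\}$, the family $\cA^{\to}$ has leader $a$ and $\cA^{\leftarrow}$ has leader $b$.
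\end{exam}

Since everybody reads herself, $\cB^\alpha\subseteq\cB$. So when consensus is solvable, each round removes at least one group from a leaderless family. It turns out that an adversary can give up the groups one at a time.

\begin{thm}\label{exact}
If consensus among $n$ agents is solvable under an oblivious adversary, then it is solvable in $2^n-n-1$ rounds. For every $n\geq7$ there is an oblivious adversary whose decision time is exactly $2^n-n-1$.
\end{thm}

The proofs are in Appendix \ref{appA}. The slow adversary is built from small variants of the maps in which one group $R$ is read by everybody. The groups are arranged like dominoes: the map for each group stays in the relevant class only as long as the preceding group stays in the family.

\section{Whispering to one of us: adversaries with memory}\label{memory}

The Reduction Law depends on every map being available after every history. An adversary with memory can correlate what it shows to different agents, and three agents are enough to exploit this.

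\begin{exam} (\emph{The Silent Messenger}) Suppose that $c$ reads nobody for a while. Reading $c$ then reveals only $c$'s input, but the \emph{timing} of such readings can spell out a word. In this way the adversary sends one word to $a$ and another to $b$, and neither sees the other's word. At this stage $c$ knows nothing about the words, so nothing about them is common knowledge. Now let $c$ read $a$, and let it be known that nobody else reads. By the law of \cite{BS}, common knowledge after this event is common distributed knowledge among $\{a\},\{b\},\{a,c\}$ before it. The last group is redundant. So $c$ has dropped out, and what remains is a chain of pairs of words that can follow a computation.
\end{exam}

\begin{thm}\label{safety}
For every fixed $n\geq3$, solvability of consensus under safety adversaries is $\Sigma^0_1$-complete, hence undecidable.
\end{thm}

Additional agents can record the state of the automaton. So the decidability of the oblivious case does not survive the smallest amount of memory.

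\begin{cor}\label{markov}
With the number $n$ of agents part of the input, solvability of consensus under adversaries with one-round memory is $\Sigma^0_1$-complete. The decision time of the solvable ones is not bounded by any computable function of $n$.
\end{cor}

Both results are proved in Appendix \ref{appB}.

\section{Sooner or later: $\omega$-regular adversaries}\label{regular}

An $\omega$-regular adversary can promise that something will happen without saying when. A protocol may then wait forever on sequences that break the promise, and its designer has to choose \emph{where} to wait. We isolate this choice as a colouring problem.

\head{Good colourings.} Let $\DD$ be the set of dyadic rationals in $[0,1]$, and let $\ell:\{0,1\}^*\to\DD$. A colouring $\chi:\DD\to\{0,1\}$ is \emph{good for $\ell$} if $\chi(0)=0$, $\chi(1)=1$, and every binary sequence with infinitely many $1$'s has a prefix on whose finite extensions $\chi\circ\ell$ is constant.

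\begin{prop}\label{colouring}
From a program for a total computable $\ell$ one can construct a B\"uchi automaton for a three-agent adversary $L_\ell$, under which consensus is solvable iff $\ell$ has a good colouring. Every protocol that solves consensus under $L_\ell$ computes a good colouring.
\end{prop}

A good colouring has to change colour near some real number. By choosing $\ell$, we can confine this number to any given $\Pi^1_1$ set.

\begin{thm}\label{analytical}
For every fixed $n\geq3$, solvability of consensus under $\omega$-regular adversaries is $\Sigma^1_2$-complete.
\end{thm}

The definition of solvability (there is a protocol such that, for all runs, \ldots) already has the form $\Sigma^1_2$. So no characterization can have a simpler quantifier structure than the definition itself.

\begin{cor}\label{noncomputable}
There is a three-agent $\omega$-regular adversary under which consensus is solvable, but every protocol that solves it computes Kleene's $\mathcal O$. In particular, no such protocol is computable.
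\end{cor}

These results are proved in Appendix \ref{appB}.

\head{Why three agents?} With two agents, whoever reads the other learns the entire past. The uncertainty is then tree-like, and the problem becomes decidable (Appendix \ref{appC}). We allow all four maps, including the one in which both messages are lost.

\begin{prop}\label{two}
For two agents, solvability of consensus under $\omega$-regular adversaries is decidable.
\end{prop}

\section{Comparison with earlier work}\label{comparison}

Reading maps, and the use of common distributed knowledge to pre-encode common knowledge, are taken from \cite{BS}, where the first definition of this notion is credited to \cite{vW}. Equation (\ref{update}) is an instance of the product update in that paper. A closely related treatment of dynamic networks is given in \cite{CDRV}. The link between agreement and common knowledge goes back to \cite{HM}.

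\medskip

Coulouma, Godard and Peters \cite{CGP} characterized solvability under oblivious adversaries. The second sentence of Proposition \ref{time} is a reformulation of their criterion. What the families add is that one step of the reduction corresponds to exactly one round. The closest work on decision time is by Paz, Rincon Galeana, S.~Schmid, U.~Schmid and Winkler \cite{Paz}. Their upper bound has order $c\cdot n\cdot\mathit{TD}$, where $\mathit{TD}\leq2^n$ counts the iterations of their decision procedure and $c$ counts the components it produces. They also give exponential lower bounds. The idea of letting the root of one graph protect a link between other graphs is theirs. Theorem \ref{exact} removes the factors $c$ and $n$, and matches the resulting bound to the round.

\medskip

Beyond the oblivious case, solvability has been characterized for limit-closed adversaries \cite{WSM} and in general \cite{NSW}. Theorems \ref{safety} and \ref{analytical} show that these characterizations cannot be made effective, even for three agents and finite automata. Two agents without double message loss are treated in \cite{FG,GP}. Bollig et al.\ \cite{Bollig} relate bounded-time consensus to the geometry of the adversary in a study of synthesis. Proposition \ref{two} is a short application of Rabin's theorem, included to show that three is the threshold.

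Simulating a machine along a chain of indistinguishable histories is a known technique, from model checking common knowledge \cite{vdM} and from consensus games \cite{BvdB}. In those settings the designer of the instance chooses what each player observes. Here every message reveals all that its sender knows, and every agent must decide, including the one who delivers the signals. Completeness at the second projective level is known for connectedness problems in Polish spaces \cite{DSR}. Our proof does not use those results.

\medskip

We have not determined the worst oblivious decision time for $3\leq n\leq6$. Also, our adversaries with memory treat the first round specially, so the undecidability results do not cover shift-invariant adversaries.

\appendix

\section{The decision time under oblivious adversaries}\label{appA}

\subsection{From rounds to families}

\begin{proof}[Proof of Lemma \ref{basic}]
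(i) If everybody has decided by time $t$, the decision is constant on each $\sim^{\cA}$-class of histories of length $t$. So no class contains both kinds of unanimous history. Conversely, suppose that no class does. An agent's view at time $t$ determines the class. Let her decide $1$ if the class contains a history with all inputs $1$, and $0$ otherwise. This solves consensus.

(ii) The admissible histories in which somebody is undecided form a finitely branching forest with finitely many roots. An infinite branch would be an admissible run, by closure under limits. So the forest is finite, by K\"onig's Lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
Let $K$ be the $\sim^{\cB}$-class of $\alpha$ in $D$.

\emph{Left-to-right}: each step of a chain starting at $h\alpha$ has the form $g\beta\sim_B g'\beta'$ with $B\in\cB$. By (\ref{update}), all maps along the chain lie in $K$, and $g\sim_{\beta(B)}g'$ with $\beta(B)\in\cB^\alpha$.

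\emph{Right-to-left}: since the adversary is oblivious, $g\beta$ is admissible for every admissible $g$ and every $\beta\in D$. By (\ref{update}), $g\beta\sim^{\cB}g\beta'$ for all $\beta,\beta'\in K$. Now let $g\sim_C g'$ with $C\in\cB^\alpha$. Choose $\beta\in K$ and $B\in\cB$ with $\beta(B)\subseteq C$. Then
\[
g\alpha\ \sim^{\cB}\ g\beta\ \sim_B\ g'\beta\ \sim^{\cB}\ g'\alpha .
\]
Repeating this along a chain from $h$ to $h'$ gives $h\alpha\sim^{\cB}h'\alpha\sim^{\cB}h'\alpha'$.
\end{proof}

Directly from the definition we have
\begin{equation}\label{mono}
\cB^\alpha\subseteq\cB,\qquad\text{and}\qquad \cB\subseteq\cC\ \text{ implies }\ \cB^\alpha\subseteq\cC^\alpha .
\end{equation}

\begin{proof}[Proof of Proposition \ref{time}, and of the upper bound in Theorem \ref{exact}]
At length $0$, the two unanimous assignments are $\sim^{\cB}$-related iff $\cB$ is leaderless. Indeed, a leader's input cannot change along a chain, while the groups $A\setminus\{a\}$ allow the inputs to be flipped one at a time.

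Suppose $T(D^\omega)>t$. Take the two histories given by Lemma \ref{basic}(i), and apply Proposition \ref{law} to their last rounds $t$ times. This produces families $\cB_0,\ldots,\cB_t$ as required. Conversely, given such families, append the corresponding maps in reverse order to both unanimous assignments. By Proposition \ref{law} the resulting histories are $\sim^{\cA}$-related. This proves the first claim.

Suppose $\cB^\alpha=\cB$ with $\cB$ leaderless. By (\ref{mono}), all the families $\cA,\cA^\alpha,(\cA^\alpha)^\alpha,\ldots$ contain $\cB$, so they are leaderless. Hence $T(D^\omega)=\infty$, and consensus is unsolvable by Lemma \ref{basic}(ii).

Suppose there is no such fixed point. In a sequence $\cB_0,\ldots,\cB_t$ as in the first claim, all families contain $\cB_t$ and so are leaderless. The sequence is therefore strictly decreasing. Now $|\cB_0|=2^n-1$, and $\cB_t$ contains the $n+1$ groups of size at least $n-1$. Hence $t\leq2^n-n-2$, which gives $T(D^\omega)\leq2^n-n-1$.
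\end{proof}

\subsection{The slowest adversary}

Let $A=\mathbb Z_n$ with $n\geq7$. List the groups other than $A$ as $R_1,\ldots,R_M$ in order of non-decreasing size, where $M=2^n-2$. Thus $R_i\subseteq R_j$ implies $i\leq j$. For each $j$ we define a map $\gamma_j$.
\begin{itemize}
\item Suppose $|R_j|\geq2$. Then $\gamma_j(q)$ is $R_j\cup\{q\}$, except that if this set has more than $n-2$ elements, we delete first $q+1$ and then, if still necessary, $q+2$, so that exactly $n-2$ elements remain.
\item Suppose $R_j=\{p\}$. Then $\gamma_j(p)=\{p\}$. For $q\neq p$ we put $\gamma_j(q)=A\setminus\{p'\}$, where $p'$ is the successor of $p$ in the cyclic order on $A\setminus\{q\}$.
\end{itemize}
In the first case all values have size between $2$ and $n-2$. In the second they have size $1$ or $n-1$. In particular, $A$ is never a value. Call a group $B$ \emph{closed} under $\beta$ if $\beta(B)=B$.

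\begin{lem}\label{gamma}
\emph{(a)} $R_j$ is closed under $\gamma_j$, and every group closed under $\gamma_j$ contains $R_j$.
\emph{(b)} For $i\neq j$, the maps $\gamma_i$ and $\gamma_j$ agree at fewer than $|R_j|$ agents.
\end{lem}

\begin{proof}
(a) For $q\in R_j$ we have $q\in\gamma_j(q)\subseteq R_j$, so $R_j$ is closed. If $|R_j|\leq n-3$, every value of $\gamma_j$ contains $R_j$. If $|R_j|\geq n-2$, every value has $n-2$ elements, so it contains two members of $R_j$. It is then enough to see that any two members of $R_j$ together read all of $R_j$. For $|R_j|=n-2$ each of them does. For $|R_j|=n-1$ each of them misses only its own cyclic successor in $R_j$, and these successors are different.

(b) If exactly one of $R_i,R_j$ is a singleton, the sizes of the values show that the maps agree nowhere. Suppose both are singletons, say $\{p\}$ and $\{r\}$. At $p$ and at $r$ the sizes differ. At any other $q$, the successors of $p$ and $r$ differ. So again the maps agree nowhere.

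Otherwise, fix an agent $x$ in the symmetric difference of $R_i$ and $R_j$. Outside $\{q,q+1,q+2\}$, the sets $\gamma_i(q)$ and $\gamma_j(q)$ coincide with $R_i$ and $R_j$. So agreement at $q$ forces $q\in\{x,x-1,x-2\}$, which settles the case $|R_j|\geq4$. If $|R_j|\leq3$, a common value has size at most $4<n-2$, so nothing was deleted on either side. Agreement at $q$ then forces $q=x$.
\end{proof}

For $j\geq2$ and $X\subseteq R_{j-1}$, let $\eta_{j,X}$ be the map that equals $\gamma_j$ on $X$ and has value $A$ elsewhere. All the maps $\eta_{j,\emptyset}$ are the same map $\kappa$. Put
\[
D\ :=\ \{\gamma_j,\ \eta_{j,X}\ :\ 2\leq j\leq M,\ X\subseteq R_{j-1}\}.
\]

\begin{lem}\label{hub}
\emph{(a)} The only group closed under $\eta_{j,X}$ is $A$.
\emph{(b)} If $j\geq2$, $\beta\in D$ and $\beta\sim_{R_i}\gamma_j$ for some $i\geq j$, then $\beta=\gamma_j$.
\end{lem}

\begin{proof}
(a) Any other closed group lies inside $X$, so it is closed under $\gamma_j$. By Lemma \ref{gamma}(a) this gives $R_j\subseteq R_{j-1}$, which is impossible.

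(b) The map $\eta_{j,X}$ agrees with $\gamma_j$ only on $X\subseteq R_{j-1}$, which does not contain $R_i$. For $l\neq j$, the maps $\gamma_l$ and $\eta_{l,X}$ agree with $\gamma_j$ only where $\gamma_l$ does. By Lemma \ref{gamma}(b), that happens at fewer than $|R_j|\leq|R_i|$ agents.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{exact}]
\emph{Claim 1: consensus is solvable under $D^\omega$.}

Suppose not. By Proposition \ref{time}, $\cB^\alpha=\cB$ for some leaderless $\cB$. Let $K$ be the $\sim^{\cB}$-class of $\alpha$, and let $B$ be a minimal member of $\cB$. Then $B'\subseteq\beta(B')\subseteq B$ for some $\beta\in K$ and $B'\in\cB$. By minimality, $B$ is closed under $\beta$. Also $B\neq A$, since $\cB$ is leaderless. By Lemmas \ref{hub}(a) and \ref{gamma}(a), $\beta$ is some $\gamma_i$ and $R_i\subseteq B$.

So every member of $\cB$ contains some $R_i$ with $\gamma_i\in K$. Let $j$ be least with $\gamma_j\in K$. By Lemma \ref{hub}(b), no member of $\cB$ relates $\gamma_j$ to another map. Hence $K=\{\gamma_j\}$, and every member of $\cB$ contains $R_j$. This contradicts leaderlessness.

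\smallskip
\emph{Claim 2: $T(D^\omega)>N$, where $N=2^n-n-2$.}

Consider the families $\cU_i:=\{A\}\cup\{R_j:j>i\}$. We have $\cU_0=\cA$, and $\cU_i$ is leaderless for $i\leq N=M-n$. We show that $\cU_{i+1}\subseteq\cU_i^\kappa$ for $i<N$.

Let $j>i+1$. Removing one agent $q$ from $X$ changes $\eta_{j,X}$ only at $q$, and $A\setminus\{q\}\in\cU_i$. So every $\eta_{j,X}$ is $\sim^{\cU_i}$-related to $\kappa$. Next, $\gamma_j\sim_{R_{j-1}}\eta_{j,R_{j-1}}$ and $R_{j-1}\in\cU_i$. So $\gamma_j$ is related to $\kappa$ too. Since $R_j\in\cU_i$ and $\gamma_j(R_j)=R_j$, we get $R_j\in\cU_i^\kappa$.

By (\ref{mono}), applying $\kappa$ to $\cA$ a total of $N$ times gives a family that contains $\cU_N$, and so is leaderless. Claim 2 follows by Proposition \ref{time}.

\smallskip
The two claims and the upper bound give $T(D^\omega)=2^n-n-1$.
\end{proof}

\section{Undecidability for three agents}\label{appB}

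The next lemma reduces every $n\geq3$ to $n=3$.

\begin{lem}\label{listeners}
Let $L'$ be an adversary on $A'\supseteq A$ whose restriction to $A$ is $L$. Suppose that agents in $A$ never read the new agents, and that the new agents read a fixed $a\in A$ in every round. Then consensus is solvable under $L'$ iff it is solvable under $L$.
\end{lem}

\begin{proof}
Given a protocol for $L$, let the new agents copy $a$'s decision. Conversely, every admissible run of $L$ is the restriction of an admissible run of $L'$ in which the new agents have $a$'s input. So a protocol for $L'$ restricts to one for $L$.
\end{proof}

\head{Signals.} From now on the agents are $a,b,c$, and we call $a$ and $b$ the \emph{parties}. Given a finite alphabet $\Delta$, code its letters and an end marker $\$$ by distinct non-zero strings of $k\geq2$ bits. Divide the rounds after the first into \emph{blocks} $1,2,\ldots$ of $k$ rounds each.

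To \emph{send} a word to a party from block $i$ on is to let her read $c$, in blocks $i,i+1,\ldots$, at exactly the rounds marked $1$ in the codes of the successive symbols. Words are only sent while $c$ has read nobody. So the recipient learns the word, its starting block and $c$'s input, and nothing else. We say that \emph{$c$ finishes} if it reads nobody until the end of the last block that carries a symbol, and reads $a$ in every later round. Readings that we do not mention do not take place.

A relation on $\Delta^*$ is \emph{synchronous} if it is recognized by a finite automaton that reads both words in parallel, the shorter one being padded. An example is the one-step relation $\vdash$ of a one-tape Turing machine, where configurations record the visited part of the tape.

\subsection{Safety adversaries}

\begin{proof}[Proof of Theorem \ref{safety}]
By Lemma \ref{basic}, consensus is solvable iff $T(L)\leq t$ for some $t$, and this can be checked for each $t$. So the problem is in $\Sigma^0_1$.

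For hardness, take a deterministic Turing machine with a fixed input. Let $\langle C,m\rangle$ be the two-track word holding a configuration $C$ and the number $m$ in unary. Let $\Step$ be the synchronous relation consisting of the pairs $(\langle C,m\rangle,\langle C',m+1\rangle)$ with $C\vdash C'$. Let $u_0,u_1,\ldots$ be the $\Step$-path that starts from the initial configuration with $m=0$. Let $Z$ be the connected component of $u_0$ in the undirected graph of $\Step$.

If the machine halts, then $Z$ is finite. Indeed, if the path ends in $u_m$, then by determinism every word of $Z$ reaches $u_m$. It does so in at most $m$ steps, because of the counter, and each word has finitely many predecessors.

In all sequences of the adversary $L$, the only reading in round $1$ is that $b$ reads $a$. There are three kinds of continuation.
\begin{enumerate}
\item \emph{Pair $(u,v)$}, where $u=v\in\Delta^*$ or $(u,v)\in\Step$. From block $1$ on, $a$ is sent $u\$$ and $b$ is sent $v\$$. Agent $c$ finishes.
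\item \emph{Start}. From block $1$ on, $b$ is sent $u_0\$$, and $a$ is sent nothing. Agent $c$ finishes.
\item All other limits of such sequences.
\end{enumerate}
In a pair the two lengths differ by a bounded amount. So in the third kind both parties receive an infinite word without $\$$, and $c$ never reads. The set $L$ is the closure of an $\omega$-regular set, and a safety automaton for it can be computed from the machine.

\smallskip
\emph{Suppose the machine halts.} Choose a time $t$ by which every word $u\$$ with $u\in Z$ is completely delivered. At time $t$, a party decides $\iota(a)$ if she has received a complete word $u\$$ with $u\in Z$, or has received nothing at all. Otherwise she decides $\iota(c)$, which she knows because codes are non-zero. At time $t+1$, agent $c$ copies $a$'s decision if it has just read $a$, and decides $\iota(c)$ otherwise.

In Start, and in pairs from $Z$, agent $c$ reads $a$ in round $t+1$, and all three decide $\iota(a)$. In every other run neither party receives a word of $Z$, and all three decide $\iota(c)$.

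\smallskip
\emph{Suppose the machine does not halt}, and that some protocol solves consensus. Take the inputs $\iota(a)=\iota(b)=0$ and $\iota(c)=1$. In Start, $a$ reads nobody, so the decision is $0$. Consider the runs
\[
\text{Start},\quad (u_0,u_0),\quad (u_0,u_1),\quad (u_1,u_1),\quad (u_1,u_2),\quad\ldots
\]
Consecutive runs give the same views to $b$ and to $a$ alternately, so they all have decision $0$. In $(u_m,u_m)$, agent $c$ reads nobody for at least $m$ rounds. By Lemma \ref{basic}(ii), for large $m$ it decides before reading anybody, and so decides $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{markov}]
Take a deterministic safety automaton for the adversary above, with initial state $q_0$. Add an agent $d_q$ for each state $q$. Let $\alpha_{q}$ be the extension of $\alpha$ in which all new agents read $a$, and $d_q$ alone among them also reads $b$. Allow $\alpha_q$ as a first map if $q_0\xrightarrow{\alpha}q$. Allow $\beta_{r}$ after $\alpha_q$ if $q\xrightarrow{\beta}r$. This adversary has one-round memory, and Lemma \ref{listeners} applies to it. Membership in $\Sigma^0_1$ follows as before. A computable bound on the decision time would make solvability decidable, by Lemma \ref{basic}(i).
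\end{proof}

\subsection{From colourings to adversaries}

We prove Proposition \ref{colouring}. Give the dyadic rationals unique names, forming a regular set of non-empty words over letters other than the bits $0,1$. Write $\bar d$ for the name of $d$.

\begin{lem}\label{step}
From a program for $\ell$ one can construct an alphabet $\Delta$ and a synchronous relation $\Step$ on $\Delta^*$ with the following properties. Every $x\in\{0,1\}^*$ is connected to $\overline{\ell(x)}$ by $\Step$. There is a function $f:\Delta^*\to\DD$, constant on the connected components of $\Step$, with $f(\bar d)=d$ for all $d$.
\end{lem}

\begin{proof}
Take a deterministic machine that halts on the two-track input $(x,\bar d)$ iff $\ell(x)=d$. Let $C_{x,d}$ be its initial configuration. Write $\langle x,d,C\rangle$ for a three-track word over new letters. Let $\Step$ consist of the pairs
\[
(x,\langle x,d,C_{x,d}\rangle),\qquad
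(\langle x,d,C\rangle,\langle x,d,C'\rangle)\ \text{ for }C\vdash C',\qquad
(\langle x,d,C\rangle,\bar d)\ \text{ for halting }C.
\]
The first property is clear. Put $f(x)=\ell(x)$ and $f(\bar d)=d$. Let $f(\langle x,d,C\rangle)$ be $d$ if the machine halts from $C$, and $\ell(x)$ otherwise. On all other words put $f=0$. Each of the three kinds of pair preserves $f$.
\end{proof}

\head{Passing bits.} The \emph{receiver} $r_i$ of block $i$ is $b$ for odd $i$, and $a$ for even $i$. To \emph{pass} the bit $\xi$ in block $i$ is to let $r_i$ read the other party in round $\xi+1$ of that block. The receiver learns $\xi$, together with all the bits passed earlier. The other party notices nothing. A party's \emph{public word} at a given time is the sequence of bits passed up to her latest reading of the other party.

\head{The adversary $L_\ell$.} There are four kinds of sequence. In the first three, $a$ and $b$ read each other in round $1$.
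\begin{enumerate}
\item \emph{Endless $x$}, where $x\in\{0,1\}^\omega$ has infinitely many $1$'s. The bits of $x$ are passed in blocks $1,2,\ldots$. Nothing is sent, and $c$ reads $a$ in every round after the first.
\item \emph{Transfer $(x,z)$}, where $x=x_1\cdots x_m$ with $m\geq1$, and $z\in\{0,1\}^*$. The bits of $x$ are passed in blocks $1,\ldots,m$. The party $r_m$ is sent $z\$$ from block $m+2$ on. The other party is sent $x_mz\$$ from block $m+1$ on. Agent $c$ finishes.
\item \emph{Pair $(u,v)$}, where $u=v\in\Delta^*$ or $(u,v)\in\Step$. From block $2$ on, $a$ is sent $u\$$ and $b$ is sent $v\$$. Agent $c$ finishes.
\item \emph{End $0$}. In round $1$ only $b$ reads $a$. From block $2$ on, $b$ is sent $\bar0\$$. Agent $c$ finishes. \emph{End $1$} is the same with the parties exchanged and $\bar1$ in place of $\bar0$, except that $c$ still finishes by reading $a$.
\end{enumerate}
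A B\"uchi automaton for $L_\ell$ can be computed from $\Step$. In a Transfer it only has to remember $x_m$ and the parity of $m$, since the two copies of $z$ are sent simultaneously.

In the last three kinds, a party whose final public word is $y$ receives her signal, if any, from block $|y|+2$ on. No party reads the other once a signal has begun. So for fixed inputs, the views of a party who reads in round $1$ are determined by her final public word and the word sent to her.

\begin{proof}[Proof of Proposition \ref{colouring}]
\emph{From a protocol to a colouring.} Fix the inputs $\iota(a)=\iota(c)=0$ and $\iota(b)=1$. Let $g(u)$ be the decision in Pair $(u,u)$, and put $\chi(d):=g(\bar d)$. This colouring is computable from the protocol.

If $(u,v)\in\Step$, then Pair $(u,v)$ looks like $(u,u)$ to $a$ and like $(v,v)$ to $b$. So $g(u)=g(v)$. By Lemma \ref{step}, $g(x)=\chi(\ell(x))$ for all binary words $x$.

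In End $0$, agent $a$ reads nobody and decides $0$, while $b$ has the same views as in Pair $(\bar0,\bar0)$. So $\chi(0)=0$. Symmetrically, $\chi(1)=1$.

\smallskip
\emph{Claim: the decision in Transfer $(x,z)$ is $g(xz)$.}

We use induction on $m=|x|$. The party other than $r_m$ has final public word $x_1\cdots x_{m-1}$ and is sent $x_mz\$$. If $m=1$, this party is $a$, and she has the same views in Pair $(xz,xz)$. If $m>1$, this party is $r_{m-1}$, and she has the same views in Transfer $(x_1\cdots x_{m-1},\,x_mz)$. This proves the Claim.

\smallskip
Now let $x$ have infinitely many $1$'s. In Endless $x$, agent $a$ decides some value $v$ by the end of some block $m\geq1$. Let $y$ be any word extending the first $m$ bits of $x$. In Transfer $(y,\varepsilon)$, agent $a$ has the same views up to the end of block $m$. So $\chi(\ell(y))=g(y)=v$. Hence $\chi$ is good.

\medskip
\emph{From a colouring to a protocol.} Let $\chi$ be good, and put $g:=\chi\circ f$, with $f$ as in Lemma \ref{step}. Then $g$ is constant on the components of $\Step$, and $g=\chi\circ\ell$ on binary words. To \emph{choose} $0$ is to decide $\iota(a)$, and to choose $1$ is to decide $\iota(b)$.

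A party who reads nobody in round $1$ decides her own input. Any other party knows both inputs. With current public word $y$, she chooses $v$ as soon as one of the following holds:
\begin{itemize}
\item $y$ is non-empty, and $g$ has value $v$ on all binary words extending $y$;
\item she has received a complete word $w\$$, and $g(yw)=v$.
\end{itemize}
Agent $c$ copies $a$'s decision as soon as it sees one.

In Transfer $(x,z)$, either rule gives $g(xz)$ to either party, and the second rule eventually applies. In Pair $(u,v)$, the parties choose $g(u)=g(v)$. In End $0$ both decide $\iota(a)$, and in End $1$ both decide $\iota(b)$. In Endless $x$, the public words of both parties are ever longer prefixes of $x$. Since $\chi$ is good, the first rule eventually applies to both. Their public words have a common extension, so they choose the same value. In all cases $c$ reads $a$ infinitely often, so it decides too.
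\end{proof}

\subsection{From trees to colourings}

A \emph{tree} is a non-empty, prefix-closed set $U$ of pairs $(s,t)\in\{0,1\}^*\times\mathbb N^*$ with $|s|=|t|$. Let $W(U)$ be the set of $\sigma\in\{0,1\}^\omega$ for which no $(\sigma,\tau)$ with $\tau\in\mathbb N^\omega$ is an infinite branch of $U$. We use Kleene's normal form \cite[Ch.~16]{Rogers}. Every $\Pi^1_1$ subset of $\{0,1\}^\omega$ is $W(U)$ for a computable tree $U$. Every $\Sigma^1_2$ subset of $\mathbb N$ is $\{e:W(U_e)\neq\emptyset\}$ for uniformly computable trees $U_e$.

\begin{lem}\label{trees}
From a computable tree $U$ one can compute a program for a total function $\ell$ that has a good colouring iff $W(U)\neq\emptyset$. Every good colouring computes a member of $W(U)$.
\end{lem}

\begin{proof}
For a binary word $s$, let $I_s$ be the closed dyadic interval $[0.s,\ 0.s+2^{-|s|}]$. Every binary word has a unique decomposition
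\[
x\ =\ 0^{2t_1+s_1}1\ \cdots\ 0^{2t_m+s_m}1\ 0^j\qquad(s_i\in\{0,1\},\ \ t_i,j\in\mathbb N).
\]
If $(s,t)\in U$, let $\ell(x)$ be the left endpoint of $I_s$ when $j=0$, and its right endpoint when $j>0$. Otherwise, let $\ell(x)$ be the left endpoint of $I_{s'}$, where $(s',t')$ is the longest prefix of $(s,t)$ in $U$.

In the same way, sequences $x$ with infinitely many $1$'s correspond to pairs $(\sigma,\tau)$. Write $x[m]$ for the prefix of $x$ that ends with its $m$-th $1$, and $\sigma|m$ for the first $m$ bits of $\sigma$.

\smallskip
\emph{Let $\chi$ be good.} By repeated bisection, compute from $\chi$ a sequence $\sigma$ such that each $I_{\sigma|m}$ has left endpoint coloured $0$ and right endpoint coloured $1$. Suppose that $(\sigma,\tau)$ is a branch of $U$, and let $x$ be the corresponding sequence. For every $m$, the function $\chi\circ\ell$ differs on the words $x[m]$ and $x[m]0$. This contradicts goodness at $x$. So $\sigma\in W(U)$.

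\smallskip
\emph{Let $\sigma^*\in W(U)$}, and let $\rho$ be the real number $0.\sigma^*$. If $\sigma^*$ ends in $0^\omega$, put $\chi(d)=1$ iff $d>\rho$. Otherwise, put $\chi(d)=1$ iff $d\geq\rho$. In both cases $\chi(0)=0$ and $\chi(1)=1$.

For every $\sigma\neq\sigma^*$, the colouring $\chi$ is constant on the dyadic points of some $I_{\sigma|m}$. This is clear if $0.\sigma\neq\rho$. If $\sigma$ is the other binary expansion of $\rho$, then for large $m$ the interval $I_{\sigma|m}$ has $\rho$ as an endpoint, and we gave $\rho$ the colour of that side.

Now let $x$ correspond to $(\sigma,\tau)$. If $(\sigma|m,\tau|m)\notin U$ for some $m$, then $\ell$ itself is constant on the extensions of $x[m]$. Otherwise $(\sigma,\tau)$ is a branch, so $\sigma\neq\sigma^*$. Choose $m$ with $\chi$ constant on $I_{\sigma|m}$. The function $\ell$ maps all extensions of $x[m]$ into this interval. So $\chi$ is good.
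\end{proof}

\begin{proof}[Proof of Theorem \ref{analytical}]
Solvability says that there is a protocol such that, for all inputs and all accepting computations of the automaton, an arithmetical condition holds. This is $\Sigma^1_2$. Hardness follows from the normal form, Lemma \ref{trees}, Proposition \ref{colouring} and Lemma \ref{listeners}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noncomputable}]
The set $\mathcal O$ is $\Pi^1_1$, and its singleton is a $\Pi^1_1$ subset of $\{0,1\}^\omega$. Indeed, $X=\mathcal O$ iff $X\subseteq\mathcal O$ and $X$ is closed under the arithmetical clauses of an inductive definition of $\mathcal O$. Choose a computable tree with $W(U)=\{\mathcal O\}$, and apply Lemma \ref{trees} and Proposition \ref{colouring}.
\end{proof}

\section{Decidability for two agents}\label{appC}

Here histories and runs need not be admissible. With an added root, the histories form a finitely branching regular tree, whose branches are the runs. A run \emph{meets} a set of histories if one of its prefixes is in the set.

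For an agent $p$, a \emph{$p$-cone} is a set of one of two forms:
\begin{itemize}
\item all histories with a given input for $p$, in which $p$ never reads the other agent;
\item for a given history $h$, all histories $h\alpha w$ such that $p$ reads the other agent in $\alpha$ and nowhere in $w$.
\end{itemize}
The two agents' views together determine the history. So two histories of equal length give $p$ the same view iff they lie in the same $p$-cone. A run \emph{settles} in a cone if all its sufficiently long prefixes lie in that cone.

\begin{lem}\label{mso}
Consensus is solvable under $L$ iff there are sets of histories $X_0,X_1$ such that:
\begin{enumerate}
\item every admissible run meets exactly one of $X_0,X_1$, and it meets $X_v$ if both inputs are $v$;
\item for every cone in which some admissible run settles, there is $v$ such that every run that settles in this cone meets $X_v$.
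\end{enumerate}
\end{lem}

\begin{proof}
Given a protocol, let $X_v$ be the set of histories in which some agent has decided $v$. Condition 1 holds because the protocol solves consensus. All runs that settle in the same $p$-cone give $p$ the same views, and $p$ decides in the admissible one. This gives condition 2.

Conversely, let $p$ decide $v$ as soon as every history that gives her the current view has a prefix in $X_v$. By condition 1, in an admissible run she can only decide the unique $v$ for which the run meets $X_v$, and this $v$ is somebody's input.

It remains to see that she decides. If she reads the other agent infinitely often, her view eventually determines a prefix that lies in $X_v$. Otherwise the run settles in a $p$-cone. By condition 2 and K\"onig's Lemma, all sufficiently long histories in this cone have a prefix in $X_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
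On the tree of histories, monadic second-order logic can quantify over sets and branches. It can define each cone from a single node, and it can express that a branch belongs to a given $\omega$-regular set. So the condition in Lemma \ref{mso} is a monadic second-order sentence, computable from the automaton for $L$. By Rabin's theorem \cite{Rabin}, the monadic second-order theory of this tree is decidable.
\end{proof}

\end{document}
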